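\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition} \newtheorem*{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Ex}{E}
\DeclareMathOperator{\KP}{K}
\DeclareMathOperator{\KM}{Km}

\title{Short lists with short programs for prefix-free and monotone machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From a string $x$ one can compute $O(|x|^2)$ programs, one of which is a shortest program for $x$ up to $O(1)$ bits. This is known for plain machines. We determine what happens for the other 3 classical types of machines.

For prefix-free machines, such lists exist, and a list of size $\widetilde O(|x|^3)$ can be printed in polynomial time. However, quadratic size is impossible: the optimal size of a computable list is $|x|^2(\log |x|)^{1+o(1)}$.

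For monotone machines, short lists do not exist. Computable lists need size $2^{\Omega(|x|)}$, and the smallest overhead in program length that allows polynomial lists is $(1+o(1))\log|x|$. For decision machines, the optimal size is $\Theta(|x|^2)$.
\end{abstract}

\section{Introduction}

We prove 2 main results on list approximation of shortest programs, one positive and one negative. Both concern the type of machine on which the programs run. Call 2 strings \emph{comparable} if one is a prefix of the other.

\begin{definition}
A \emph{machine} is an enumerable set $U$ of pairs of strings, and $p$ is a \emph{program for $x$} if $(p,x)\in U$. The machine has one of the following types if all its pairs $(p,x)$ and $(p',x')$ satisfy the corresponding condition.
\begin{center}
\begin{tabular}{ll}
\emph{plain}: & if $p=p'$, then $x=x'$,\\
\emph{decision}: & if $p=p'$, then $x$ and $x'$ are comparable,\\
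\emph{prefix-free}: & if $p$ and $p'$ are comparable, then $p=p'$ and $x=x'$,\\
\emph{monotone}: & if $p$ and $p'$ are comparable, then $x$ and $x'$ are comparable.
\end{tabular}
\end{center}
$U$ is \emph{universal} if for each machine $V$ of its type there is a string $v$ such that $(p,x)\in V$ implies $(vp,x)\in U$.
\end{definition}

These types define the 4 classical versions of Kolmogorov complexity~\cite{us,suv}. A program for $x$ is \emph{$c$-short} if it is at most $c$ bits longer than a shortest one. A function $f$ \emph{lists $c$-short programs} if each $f(x)$ is a finite set that contains a $c$-short program for $x$. The overhead $c$ may depend on $n=|x|$.

For plain machines, Bauwens, Makhlin, Vereshchagin and Zimand~\cite{bmvz} showed that the optimal size of computable lists with $O(1)$-short programs is $\Theta(n^2)$. Teutsch~\cite{teutsch} obtained such lists in polynomial time. Their size was reduced by Zimand~\cite{zimand}, and recently to $\widetilde O(n^3)$ by Bauwens and Zimand~\cite{bz}.\footnote{Here $\widetilde O(h)$ means $h\poly(\log h)$. Logarithms are binary.}

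These results carry over to the other types with overhead $O(\log n)$, but at that precision the 4 complexities coincide. Prefix and monotone complexity are used because of theorems that hold with precision $O(1)$, such as the coding theorem and the Levin--Schnorr theorem. We are not aware of earlier results on lists for them at this precision. The table shows the known bounds and the new ones.

\begin{center}
Size of lists with $O(1)$-short programs for strings of length $n$.

\smallskip
\begin{tabular}{|l|l|l|l|l|}
\hline
machine & lower bound & computable & polynomial time & reference\\
\hline
plain & $\Omega(n^2)$ & $O(n^2)$ & $\widetilde O(n^3)$ & \cite{bmvz,bz}\\
decision & $\Omega(n^2)$ & $O(n^2)$ & $\widetilde O(n^4)$ & proposition~\ref{prop:decision}\\
prefix-free & $\Omega(n^2\log n)$ & $n^2\,\widetilde O(\log n)$ & $\widetilde O(n^3)$ & theorem~\ref{th:prefix}\\
monotone & $2^{\Omega(n)}$ & $O(2^n)$, trivially & impossible & theorem~\ref{th:monotone}\\
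\hline
\end{tabular}
\end{center}

\begin{theorem}\label{th:prefix}
Fix a universal prefix-free machine.
\begin{enumerate}
\item[(a)] There is a polynomial time algorithm that lists $O(1)$-short programs with lists of size $\widetilde O(n^3)$.
\item[(b)] There is a computable function that does this with lists of size $n^2\log n\cdot\poly(\log\log n)$.
\item[(c)] If a computable $f$ lists $O(1)$-short programs, then $\max_{|x|=n}|f(x)|\ge\Omega(n^2\log n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:monotone}
Fix a universal monotone machine.
\begin{enumerate}
\item[(a)] Let $f$ and $c:\mathbb N\to\mathbb N$ be computable, and assume that $f$ lists $c$-short programs. Then for some $\eps>0$ and all $n$,
\[
\max_{|x|\le n}|f(x)|\;\ge\;\eps\exp\Big(\eps\sum_{1\le i\le n/2}2^{-c(2i)}\Big).
\]
This is $2^{\Omega(n)}$ if $c$ is constant, and superpolynomial if $c(n)\le\log n-\omega(1)$.
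\item[(b)] There is a polynomial time algorithm that lists $(\log n+2\log\log n+O(1))$-short programs with lists of size $\widetilde O(n^3)$.
\end{enumerate}
\end{theorem}

We do not close the gap between the exponents 2 and 3 for polynomial time. Theorem~\ref{th:prefix}(a) uses the explicit $1$-expander of~\cite{bz} as a black box, so an improvement of its degree would also improve the prefix-free lists.

For plain machines, everything reduces to expansion. The other types bring 2 new obstacles.

The first is fragmentation. A long prefix-free program makes all its prefixes unusable, so long programs must be packed into a small region, whereas an expander scatters them. Section~\ref{sec:construction} solves this with regions of $O(\log n)$ different sizes. Section~\ref{sec:lower} shows that the resulting factor $\log n$ is unavoidable.

The second is nesting. To save space, a monotone program for $x$ must usually extend programs for many prefixes of $x$. Section~\ref{sec:monotone} shows that each step of nesting costs a constant factor in the list size.

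\section{Lists and matching games}\label{sec:games}

The connection between short programs and online matching comes from~\cite{mrs,bmvz}. We use a version that makes sense for each type.

\medskip\noindent
\textbf{The game of size $n$ with overhead $d$.} Fix a type, a list function $f$ and a function $d:\mathbb N\to\mathbb N$. In each move, Requester plays a new pair $(q,x)$ with $|q|,|x|\le n$. His pairs must satisfy the condition of the type. Matcher answers with a pair $(p,x)$ such that $p\in f(x)$ and $|p|\le|q|+d(|x|)$. Her pairs must also satisfy the condition of the type. She wins if she answers all moves.

\medskip
The next lemma is proven like its plain version in~\cite{bmvz}.

\begin{lemma}\label{lem:transfer}
Let $f$ and $c$ be computable, and assume that $f$ lists $c$-short programs for a universal machine $U$. Then there is a constant $e$ such that, for the type of $U$, Matcher wins the games of all sizes with overhead $c+e$.
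\end{lemma}

\begin{proof}
The games are finite, so the winner and a winning strategy can be computed. Let $\bar e$ be a prefix-free code for $e$ of length $O(\log e)$.

Define a machine $V$ as follows. For each $e$ in parallel, it searches for a size for which Requester wins with overhead $c+e$, and then runs his winning strategy. When he plays $(q,x)$, it enumerates $(\bar eq,x)$. It then waits for a pair $(p,x)\in U$ with $p\in f(x)$ and $|p|\le|q|+c(|x|)+e$, and uses this pair as Matcher's answer.

$V$ has the same type as $U$. Let $v$ be given by universality, and choose $e\ge|v|+|\bar e|$. If the search for this $e$ succeeded, then every move would be answered. The answers are legal, because they belong to $U$. This contradicts that the strategy is winning.
\end{proof}

The constructions use 2 known results. A bipartite graph has \emph{$e$-expansion up to $K$} if each left set $S$ with $|S|\le K$ has at least $e|S|$ neighbors. It has \emph{online matching up to $K$} if any $K$ distinct left nodes that arrive one by one can be matched on arrival to distinct neighbors.

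\begin{theorem}[\cite{ffp}]\label{th:ffp}
A finite graph with $2$-expansion up to $2K$ has online matching up to~$K$.
\end{theorem}

Our graphs have left set $\{0,1\}^*$ and a finite right size $M$. We always join strings $x$ with $|x|\ge M$ to all right nodes, which gives them degree at most $|x|$. These strings are interchangeable, so it is enough to keep $K$ of them. Hence theorem~\ref{th:ffp} applies, and a matching strategy can be found by exhaustive search.

\begin{theorem}[{\cite[theorem 1.1]{bz}}]\label{th:bz}
There are explicit graphs, one for each $K$, that have $1$-expansion up to $K$, left set $\{0,1\}^*$ and $(1+o(1))K$ right nodes, and in which a left node $x$ has degree $\widetilde O(|x|^2)$.
\end{theorem}

Take 2 copies of this graph for $K=2^{k+1}$ and identify their left sides. We obtain an explicit graph $G_k$ with online matching up to $2^k$. Its right nodes can be written as strings of length $k+a$, for a constant $a$. Let $G_k(x)$ be the set of neighbors of $x$.

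\section{Construction for prefix-free machines}\label{sec:construction}

A \emph{request} is a pair $(x,k)$. Its \emph{level} is $k$ and its \emph{weight} is $2^{-k}$.

\begin{definition}
A \emph{Kraft family with overhead $d$} is a computable family of sets $g(x,k)\subseteq\{0,1\}^{k+d}$ for which the following algorithm exists. It receives distinct requests of total weight at most 1. It answers each request $(x,k)$ on arrival with a string from $g(x,k)$, and its answers are pairwise incomparable.
\end{definition}

The Kraft--Chaitin theorem~\cite{suv} states that $g_0(x,k)=\{0,1\}^k$ is a Kraft family.

\begin{lemma}\label{lem:kraft_to_list}
Let $U$ be a universal prefix-free machine and $g$ a Kraft family. For some string $v$ and constant $c$, the function
$f(x)=\{vp: p\in g(x,k),\ k\le 2|x|+c\}$
lists $O(1)$-short programs.
\end{lemma}

\begin{proof}
Enumerate $U$. For each pair $(q,x)$, make the request $(x,|q|)$, unless it was already made. The total weight is at most 1 by Kraft's inequality. The answers define a prefix-free machine, and universality gives $v$. Finally, every $x$ has a $U$-program of length at most $2|x|+O(1)$.
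\end{proof}

\subsection{A composition lemma}

We do not know in advance how much weight a level will receive. Therefore its requests are split into batches of doubling size, and each batch obtains a private region from another Kraft family. Below, an integer used as a string is written in binary.

\begin{lemma}\label{lem:composition}
Let $J_k=\min(k,\lceil2\log(k+1)\rceil)$. If $g$ is a Kraft family with overhead $d$, then
\[
g'(x,k)=\{qy:\ 0\le j\le J_k,\ \ q\in g(k,j+3),\ \ y\in G_{k-j}(x)\}
\]
is a Kraft family with overhead $d+a+3$.
\end{lemma}

\begin{proof}
The requests of level $k$ fill the batches $(k,J_k),(k,J_k-1),\ldots,(k,0)$ in this order. Batch $(k,j)$ has room for $2^{k-j}$ requests, and we call $2^{-j}$ its \emph{capacity}. The last batch never overflows.

A batch is \emph{opened} when its first request arrives. At this moment we send the request $(k,j+3)$ to the algorithm for $g$ and receive a string $q$. The strings in the batch are matched online in $G_{k-j}$. If $x$ is matched to $y$, we answer $qy$. All answers are incomparable and have the right length.

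It remains to bound the weight sent to $g$. The first batches of all levels have total capacity at most $\sum_k(2^{-k}+(k+1)^{-2})<4$. Every other opened batch has twice the capacity of its predecessor, which is full. Hence these batches have total capacity at most 2. The weight sent to $g$ is at most $6/8$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:prefix}(a)]
Apply lemma~\ref{lem:composition} to $g_0$. Since $2^{J_k}\le2(k+1)^2$, we obtain a Kraft family $g_1$ such that $g_1(x,k)$ is printed in time $\poly(|x|,k)$.

Apply the lemma again, now to $g_1$. This time $g_1$ is only used for strings of length $O(\log k)$ and levels $O(\log k)$. Hence the resulting family satisfies
\[
|g_2(x,k)|\le\widetilde O(|x|^2)\cdot\poly(\log k),
\]
and it is also printed in polynomial time. Now use lemma~\ref{lem:kraft_to_list}.
\end{proof}

\subsection{Reducing the logarithmic factors}

Above, we pay both for the size of a region and for its position. To avoid the second cost, we fix the positions in advance and let the regions overlap. Each batch uses the part of its region that earlier batches left free. This works when all levels have the same order of magnitude.

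\begin{lemma}\label{lem:narrow}
Given a power of two $m\ge16$, one can compute a Kraft family $h_m$ for requests with $m\le k<4m$, which has overhead $8$ and satisfies $|h_m(x,k)|\le O((|x|+m)\log m)$.
\end{lemma}

\begin{proof}
Use batches $(k,j)$ as before, with $j=\log m,\ldots,0$. The first batches have total capacity at most 3, so the opened batches always have total capacity at most 5. A \emph{state} is a set of batches of total capacity at most 5 that contains an initial segment of the batches of each level. It is described by $3m$ nonnegative integers with sum at most $5m$. Thus there are at most $2^{8m}$ states.

\emph{Regions.} Let $F$ be the field of size $16m^2$. Give the batches distinct slopes $\alpha_{k,j}\in F$, and fix sets $I_j\subseteq F$ of density $2^{-j-4}$. Read the first $4\log m+8\le k+8$ bits of a string as a pair $(u,v)\in F^2$, and let
\[
R_{k,j}=\{p\in\{0,1\}^{k+8}:\ u+\alpha_{k,j}v\in I_j\}.
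\]
Fix a batch $(k,j)$ and let $K=2^{k-j}$. Its region has size $M=16K\le2^{5m}$.

Consider a state that does not contain $(k,j)$. Call a string in $R_{k,j}$ \emph{available} if its pair $(u,v)$ does not satisfy the condition of any batch in the state. For distinct slopes, the map $(u,v)\mapsto(u+\alpha v,u+\alpha'v)$ is a bijection. Hence a batch $(k',j')$ excludes a fraction $2^{-j'-4}$ of $R_{k,j}$, and at most a fraction $5/16$ is unavailable.

\emph{Graphs.} We need a graph with right set $R_{k,j}$ whose restriction to the available strings has $2$-expansion up to $2K$, in each such state. Give each $x$ with $|x|<M$ a sequence of $4|x|+40m$ independent random neighbors. Longer strings are joined to everything, so a set that contains one of them has at least $11K$ available neighbors.

If another set $S$ fails to expand, then its available neighbors lie in a set of size $2|S|\le M/4$. A random neighbor is unavailable or lies in this set with probability at most $9/16<2^{-1/2}$. Summing over states and over both sets, the probability of failure is at most
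\[
\sum_{S\neq\emptyset}\ \prod_{x\in S}2^{8m}M^2\,2^{-2|x|-20m}
\;\le\;\prod_x\big(1+4^{-|x|-m}\big)-1\;<\;1.
\]
So the graph exists and can be found by search.

Let $h_m(x,k)$ consist of the neighbors of $x$ in these graphs, for all $j$. When a batch is opened, the earlier batches form a state. We match the requests of the new batch to the strings that are available in this state, using theorem~\ref{th:ffp}. Answers from different batches have different pairs $(u,v)$, hence they are incomparable. Answers within a batch are distinct and have equal length.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:prefix}(b)]
After adding 32 to all levels, we may assume $k\ge32$. Let group $s\ge5$ consist of the requests with $2^s\le k<2^{s+1}$. Split each group into consecutive \emph{epochs} $i=\lceil2\log s\rceil,\ldots,0$. Epoch $i$ has capacity $2^{-i}$, and it is closed when the weight of the next request does not fit.

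A single request uses at most half of the capacity, so a closed epoch is at least half full. Hence the opened epochs have total capacity at most $\sum_{s\ge5}s^{-2}+4<8$. Therefore each epoch can obtain a string $q\in g_1(s,i+3)$ when it is opened, with $g_1$ as in the proof of part~(a).

Within the epoch, replace each request $(x,k)$ by $(x,k-i)$. The new requests have total weight at most 1, and their levels lie in $[m,4m)$ for $m=2^{s-1}$. We answer them with $h_m$ and prepend $q$.

This is a Kraft family with constant overhead. For a given $k$, there are $\poly(\log s)$ possible pairs $(i,q)$. So the sets have size $O((|x|+k)\log k)\cdot\poly(\log\log k)$, and lemma~\ref{lem:kraft_to_list} finishes the proof.
\end{proof}

\section{Lower bound for prefix-free machines}\label{sec:lower}

Theorem~\ref{th:prefix}(c) follows from lemma~\ref{lem:transfer} and the following statement.

\begin{proposition}\label{prop:lower}
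Let $d$ be constant and let $n$ be large. If Matcher wins the prefix-free game of size $n$ with overhead $d$, then some $n$-bit string has a list of size greater than
\[
L=\frac{n^2\log n}{1000(d+6)^3}.
\]
\end{proposition}

Assume that all these lists have size at most $L$, and fix a deterministic winning strategy for Matcher. By the Kraft--Chaitin theorem, Requester can make any requests $(x,k)$ with $k\le n$ and total weight at most 1. He will only request $n$-bit strings, each at most once. Thus the answers are pairwise incomparable.

\subsection{Rounds}

Let $D_k$ be the average, over $x\in\{0,1\}^n$, of the number of $p\in f(x)$ with $k-3\le|p|\le k+d$. Since $\sum_kD_k\le(d+4)L$, at least $n/10$ levels $k\in[n/4,n/2]$ satisfy
\begin{equation}\label{eq:degree}
D_k\le10(d+4)L/n.
\end{equation}
Let $\ell=\lceil6\log n\rceil$, and choose $\lfloor\sqrt n\rfloor+1$ of these levels at mutual distance at least $\ell$. Requester plays 1 round on each of them, in decreasing order.

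In the round on level $k$, a \emph{node} is a string of length $k+d$, and it has measure $2^{-k-d}$. A \emph{block} is a set of $b=2^\ell$ nodes with a common prefix of length $k+d-\ell$. A node is \emph{free} if it is incomparable with all answers from earlier rounds. A free node is \emph{lost} if, at the end of the round, some node in its block is comparable with an answer.

\begin{claim}\label{claim:round}
Assume that the earlier rounds used weight at most $1/4$. Then Requester can make requests of total weight $w\le1/2$ such that the lost nodes have measure at least $\max(4w,n^{-1/2})$.
\end{claim}

\begin{proof}[Proof of proposition~\ref{prop:lower}]
View strings as intervals. The nodes of later rounds are unions of blocks of the current round. Hence a lost node is disjoint from all free nodes of later rounds, and the total lost measure is at most 1. By induction, the weight used before each round is at most $1/4$, so the claim always applies. But after more than $\sqrt n$ rounds, the lost measure exceeds 1. This is a contradiction.
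\end{proof}

It remains to prove the claim. Let $P$ be the set of free nodes whose block contains a node that is not free. These nodes are lost in any case. If their measure is at least $n^{-1/2}$, no requests are needed. So assume $|P|<n^{-1/2}2^{k+d}$.

\subsection{A size for which the lists are not prepared}

Let $\Gamma(x)$ be the set of nodes obtained by padding with zeros the strings $p\in f(x)$ with $k-3\le|p|\le k+d$. The \emph{popularity} of a set $A$ of nodes is the average of $|\Gamma(x)\cap A|$ over $x\in\{0,1\}^n$. Sort the blocks by decreasing popularity, and let
\[
R=2^{d+2},\qquad t=\Big\lceil\frac{\log n}{3(d+6)}\Big\rceil,\qquad B_i=(16R)^i\big\lceil n^{-1/2}2^{k+d}/b\big\rceil .
\]
For large $n$ there are more than $B_t$ blocks. By~\eqref{eq:degree}, there is an $i<t$ such that the blocks with ranks in $(B_i,B_{i+1}]$ have total popularity at most
\[
D_k/t\;\le\;\Delta,\qquad\text{where }\Delta=\frac n{32(d+6)}.
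\]
Let $H$ be the union of the first $B_i$ blocks. Let $K=8bB_i$ and $B=8RB_i$, so that $bB=RK$. Since $(16R)^i\le n^{1/3}$, we have for large $n$,
\[
|H|=K/8,\qquad|P|\le K/8,\qquad n^{-1/2}\le K2^{-k}\le1/2.
\]
Moreover, $B\le B_{i+1}-B_i$, and hence
\begin{equation}\label{eq:gap}
\text{each union of at most $B$ blocks outside $H$ has popularity at most $\Delta$.}
\end{equation}
We show that Requester can make $RK$ nodes lost with at most $K$ requests. Their measure is $4K2^{-k}$, so this proves the claim.

\subsection{Requester's strategy}

Requester chooses a sparse set $T$ of nodes. In blocks that Matcher has already touched, he only lets her use nodes from $T$. Restriction to a random subset is also used in the degree bound for dispersers~\cite{rt}. The difficulty here is that Matcher chooses the blocks adaptively. We handle this by planting many neighborhoods in $T$.

Let $W$ contain each node independently with probability $\theta=1/(16R)=2^{-d-6}$. Let $x_1,\ldots,x_m$ be independent uniform $n$-bit strings, where $m=4nB$, and let
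\[
T=W\cup\Gamma(x_1)\cup\dots\cup\Gamma(x_m).
\]
Call an answer \emph{short} if its length is at most $k-4$, and \emph{long} otherwise. A long answer for $x$ \emph{uses} the node of $\Gamma(x)$ obtained by padding it. Used nodes are free and distinct. At each moment, let $A$ be the union of the blocks that lie outside $H$, consist of free nodes, and contain a node used in this round.

\medskip\noindent
\textbf{Strategy.} As long as fewer than $K$ requests were made in this round and $A$ has fewer than $B$ blocks, request on level $k$ the first string $x$ that was never requested before and satisfies $\Gamma(x)\cap A\subseteq T$. If there is no such string, the run is \emph{stuck}.

\medskip
Assume that the run is not stuck and that each block has at most $2\theta b$ nodes in $W$. If the run ends with $B$ blocks in $A$, then their $RK$ nodes are lost, as required. Otherwise, $K$ requests were made. A long answer uses a node of $H\cup P$, or uses a node of $T\cap A$, or adds a block to $A$. So the number of long answers is at most
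\[
|H|+|P|+2\theta bB+mL+B\;\le\;5K/8,
\]
because for large $n$ each term is at most $K/8$. (For the last 2 terms, use $B=RK/b$, $b\ge n^6$ and $L\le n^3$.) Hence more than $K/4$ answers are short. Each of them is a prefix of at least $2^{d+4}=4R$ free nodes, and again $RK$ nodes are lost.

By the Chernoff bound, the assumption on $W$ fails with probability at most $2^n\exp(-\theta b/3)=o(1)$. Thus the next claim shows that a suitable $T$ exists, which completes the proof of claim~\ref{claim:round}.

\begin{claim}
The run is stuck with probability $o(1)$.
\end{claim}

\begin{proof}
Call $x$ \emph{light for $A$} if $|\Gamma(x)\cap A|\le8\Delta$. Fix a union $A$ of at most $B$ blocks outside $H$. By~\eqref{eq:gap}, a random string is not light with probability at most $1/8$. So the probability that more than half of the $x_j$ are not light is at most $2^m8^{-m/2}=2^{-2nB}$. There are at most $2^{nB}$ such sets $A$. Therefore, except with probability $2^{-nB}$, at least half of the $x_j$ are light for the final set $A$ of the run.

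Next we bound the probability that the run is stuck and $x_1$ is light for the final set. The \emph{outcome} of a run is the pair $(A,\tau)$, where $A$ is the final set and $\tau=T\cap A$. The strategy inspects $T$ only inside $A$. Hence every set $T$ with $T\cap A=\tau$ produces the same run. In particular, different outcomes define disjoint conditions on $T$.

Fix a stuck outcome $(A,\tau)$. Since $\Gamma(x_1)\subseteq T$, it can only occur if $x_1$ has already been requested, in this round or before. The outcome determines the requested strings. There are at most $2^{n/2}$ of them, because each request has weight at least $2^{-n/2}$.

Let $T'=W\cup\Gamma(x_2)\cup\dots\cup\Gamma(x_m)$. Let $x$ be light for $A$, and let $Z=\Gamma(x)\cap A$. The event $Z\subseteq W$ has probability at least $\theta^{8\Delta}=2^{-n/4}$. Conditioned on it, $T'$ is distributed as the unconditioned set $T'\cup Z$. Hence
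\[
\Pr[T\cap A=\tau\mid x_1=x]\;=\;\Pr[(T'\cup Z)\cap A=\tau]\;\le\;2^{n/4}\Pr[T'\cap A=\tau].
\]
Summing over the requested light strings and the stuck outcomes gives
\[
\Pr[\text{stuck and $x_1$ is light}]\;\le\;2^{n/2}\cdot2^{-n}\cdot2^{n/4}\sum_{(A,\tau)}\Pr[T'\cap A=\tau]\;\le\;2^{-n/4}.
\]
The same holds for each $x_j$. So the probability that the run is stuck and at least half of the $x_j$ are light is at most $2^{1-n/4}$. Together with the first paragraph, this proves the claim.
\end{proof}

\section{Monotone machines}\label{sec:monotone}

The monotone game is an allocation game on a tree, like the games of G\'acs~\cite{gacs} and Day~\cite{day}. In our case Requester has a simple strategy: he reveals a random binary tree. We analyze it from the viewpoint of a single infinite program.

\subsection{Online chains in a random tree}

The root of the tree is the empty string. Each node $x$ of depth less than $t$ has 2 children $xa$ and $xa'$, where $\{a,a'\}$ is a uniformly random 2-element subset of $\{0,1\}^2$. All these choices are independent. Thus depth $i$ contains $2^i$ strings of length $2i$, and each such string appears with probability $2^{-i}$.

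Fix a set $A$ of strings. An \emph{online rule} sees the tree one depth at a time. After seeing depth $i\ge1$, it may select a node of this depth. The selected nodes must belong to $A$ and be pairwise comparable.

\begin{lemma}\label{lem:chain}
Let $\nu$ be the expected number of nodes in $A$ other than the root. Every online rule selects on average at most $C\ln(1+\nu)$ nodes, where $C=15000$.
\end{lemma}

\begin{proof}
Let $\nu(x)$ be the expected number of proper descendants of $x$ in $A$, given that $x$ is in the tree. Let $w(x)=\nu(x)+1$ if $x\in A$, and $w(x)=\nu(x)$ otherwise. If $x$ has depth less than $t$, then
\begin{equation}\label{eq:mean}
\nu(x)=\tfrac12\sum_{a\in\{0,1\}^2}w(xa).
\end{equation}
We prove by downward induction on the depth of $x$ that a rule for the subtree of $x$ selects on average at most $C\ln(1+\nu(x))$ proper descendants. By averaging, this also holds for rules that use randomness independent of the subtree. Write $\nu=\nu(x)$. The case $\nu=0$, which includes depth $t$, is trivial.

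Let $y$ be the first selected node and let $Y=w(y)=1+\nu(y)$. If nothing is selected, let $Y=0$. When $y$ is selected, its subtree has not been seen, and it is independent of the rest of the tree. By induction, the expected number of selected nodes is at most
\begin{equation}\label{eq:step}
\Pr[Y\ge1]+C\Ex\ln\max(Y,1).
\end{equation}
We need 2 facts about $Y$.

\emph{Fact 1: $\Ex Y\le\nu$.} Consider the sum of $w$ over the proper descendants of $x$ at a given depth. By~\eqref{eq:mean}, these sums form a nonnegative supermartingale whose first term has mean $\nu$. The depth of $y$ is a stopping time, and $Y$ is at most the sum at this depth.

\emph{Fact 2: $\Pr[Y\le\frac34\nu]\ge1/486$.} The 4 values $w(xa)$ have sum $2\nu$, so the smallest 2 are both at most $\frac23\nu$. With probability $1/6$, the corresponding strings are the children of $x$. Given this, the sums of $w$ in their subtrees are 2 independent nonnegative supermartingales. By the maximal inequality, each stays below $\frac34\nu$ with probability at least $1/9$. If both do, then $Y\le\frac34\nu$.

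If $\nu<1/3$, use $\ln\max(Y,1)\le0.4\,Y$ and fact 1. Then~\eqref{eq:step} is at most $(1+0.4\,C)\nu\le C\nu/2\le C\ln(1+\nu)$.

If $\nu\ge1/3$, let $u=\max(Y,1)/(1+\nu)$. By the 2 facts, $\Ex u\le1$ and $\Pr[u\le3/4]\ge1/486$. We always have $\ln u\le u-1$, and for $u\le3/4$ we have $\ln u\le u-1-1/30$. Hence $\Ex\ln u\le-1/14580\le-1/C$, and~\eqref{eq:step} is at most
\[
1+C\ln(1+\nu)+C\Ex\ln u\;\le\;C\ln(1+\nu).\qedhere
\]
\end{proof}

\subsection{From chains to lists}

\begin{proof}[Proof of theorem~\ref{th:monotone}(a)]
By lemma~\ref{lem:transfer}, Matcher wins the monotone game of size $n$ with overhead $d=c+e$. Fix a deterministic winning strategy. We may assume $n\ge2$. Let
\[
t=\lfloor n/2\rfloor,\qquad L=\max_{|x|\le n}|f(x)|,\qquad\sigma=\sum_{i=1}^t2^{-d(2i)}.
\]
Requester plays the random tree, one depth at a time. The root has the empty program, and if a node has program $q$, its children get the programs $q0$ and $q1$. These are legal moves. Matcher answers a node of depth $i\ge1$ with a program of length at most $i+d(2i)$. Pad it with zeros to exactly this length.

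Let $\omega$ be a uniformly random infinite bit sequence, independent of the tree. Select the nodes whose padded answer is a prefix of $\omega$. For every tree, the expected number of selected nodes is
\[
\sum_{i=1}^t2^i\,2^{-i-d(2i)}=\sigma.
\]

Now fix $\omega$. Let $A_\omega$ contain a string $x$ of length $2i$ if some $p\in f(x)$ with $|p|\le i+d(2i)$, padded in the same way, is a prefix of $\omega$. This set does not depend on the tree, and it contains the selected nodes. These nodes are comparable, because their answers are. Matcher answers depth $i$ before she sees depth $i+1$, so the selection is an online rule. By lemma~\ref{lem:chain}, it selects on average at most $C\ln(1+\nu_\omega)$ nodes, where $\nu_\omega$ is the expected number of nodes in $A_\omega$ other than the root.

A string of length $2i$ belongs to $A_\omega$ with probability at most $L2^{-i-d(2i)}$ over $\omega$. Hence $\Ex\nu_\omega\le L\sigma$, and by concavity,
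\[
\sigma\;\le\;C\Ex\ln(1+\nu_\omega)\;\le\;C\ln(1+L\sigma).
\]
Since $(\exp(z)-1)/z\ge\exp(z/2)$ for $z>0$, we obtain $L\ge\frac1C\exp\big(\frac\sigma{2C}\big)$. The theorem follows with $\eps=2^{-e}/(2C)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:monotone}(b)]
Let $\KP$ and $\KM$ denote prefix and monotone complexity. Different strings of the same length have incomparable monotone programs. Hence $\sum_x2^{-\KM(x)-\KP(|x|)}\le1$, and the coding theorem gives the well-known bound
\[
\KP(x)\le\KM(x)+\KP(n)+O(1)\le\KM(x)+\log n+2\log\log n+O(1).
\]
A prefix-free machine is also monotone. So it is enough to prepend a fixed string to the programs in the list of theorem~\ref{th:prefix}(a).
\end{proof}

\begin{thebibliography}{99}
\bibitem{bmvz} B. Bauwens, A. Makhlin, N. Vereshchagin and M. Zimand. Short lists with short programs in short time. \emph{Computational Complexity} 27, 2018. arXiv:1301.1547.
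\bibitem{bz} B. Bauwens and M. Zimand. Shorter lists with short programs via unbalanced $1$-expanders with almost optimal right size. arXiv preprint, September 2026.
\bibitem{day} A. Day. Increasing the gap between descriptional complexity and algorithmic probability. \emph{Transactions of the AMS} 363, 2011.
\bibitem{ffp} P. Feldman, J. Friedman and N. Pippenger. Wide-sense nonblocking networks. \emph{SIAM Journal on Discrete Mathematics} 1, 1988.
\bibitem{gacs} P. G\'acs. On the relation between descriptional complexity and algorithmic probability. \emph{Theoretical Computer Science} 22, 1983.
\bibitem{mrs} D. Musatov, A. Romashchenko and A. Shen. Variations on Muchnik's conditional complexity theorem. \emph{Theory of Computing Systems} 49, 2011.
\bibitem{rt} J. Radhakrishnan and A. Ta-Shma. Bounds for dispersers, extractors, and depth-two superconcentrators. \emph{SIAM Journal on Discrete Mathematics} 13, 2000.
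\bibitem{suv} A. Shen, V. Uspensky and N. Vereshchagin. \emph{Kolmogorov Complexity and Algorithmic Randomness}. AMS, 2017.
\bibitem{teutsch} J. Teutsch. Short lists for shortest descriptions in short time. \emph{Computational Complexity} 23, 2014.
\bibitem{us} V. Uspensky and A. Shen. Relations between varieties of Kolmogorov complexities. \emph{Mathematical Systems Theory} 29, 1996.
\bibitem{zimand} M. Zimand. Short lists with short programs in short time -- a short proof. \emph{Computability in Europe}, 2014. arXiv:1302.1109.
\end{thebibliography}

\appendix
\section{Decision machines}

\begin{proposition}\label{prop:decision}
For a universal decision machine, the optimal size of computable lists with $O(1)$-short programs is $\Theta(n^2)$. Lists of size $\widetilde O(n^4)$ can be printed in polynomial time.
\end{proposition}

\begin{proof}
\emph{Lower bound.} On strings of length exactly $n$, the decision game coincides with the plain game. By lemma~\ref{lem:transfer}, any set of requests $(x,k)$ with at most $2^k$ requests on each level can be answered from the lists with constant overhead $d$, such that different strings get different answers. By \cite[theorem 2.7 of the arXiv version]{bmvz}, this requires lists of size $\Omega(n^2/d^2)$.

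\emph{Upper bounds.} Call a graph \emph{nested} if every neighbor of a prefix of $x$ is a neighbor of $x$. Assume that for each $k$ we have a nested graph with right set $\{0,1\}^{k+O(1)}$ and online matching up to $2^k$.

Enumerate the tree of all prefixes of outputs of $k$-bit programs, one node at a time and parents first. It never has more than $2^k$ leaves. If the parent of a new node was a leaf, the node inherits the parent's right node. Otherwise, the number of leaves increases, and we match the new node to an unused neighbor. Thus at most $2^k$ nodes are matched, and the strings that share a right node are comparable. Over all $k$, this defines a decision machine. By nestedness, the program of $x$ is a neighbor of $x$. So it is enough to list the neighbors of $x$ for all $k\le n+O(1)$, prepended with a fixed string.

Joining $x$ to the neighbors of all its prefixes in $G_k$ gives an explicit nested graph of degree $\widetilde O(n^3)$. This proves the polynomial time bound.

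For the computable bound, let $M=2^{k+4}$. Give each string of length less than $M$ a sequence of 6 independent random labels in $[M]$, and join it to the labels of all its prefixes, including itself. Longer strings are joined to everything. The graph is nested and has degree at most $6(n+1)$.

If a set $S$ with $|S|\le2^{k+1}$ has fewer than $2|S|$ neighbors, then its prefixes form a tree with $s\ge|S|$ nodes whose labels lie in a set of size $u=\min(2s,M/4)$. There are at most $4^s$ such trees. Hence the probability of failure is at most
\[
\sum_{s\ge1}4^s\binom Mu\Big(\frac uM\Big)^{6s}\;\le\;\sum_{s\ge1}4^s\,3^{2s}\,4^{-4s}\;<\;1.
\]
A good graph can be found by search, and theorem~\ref{th:ffp} gives online matching up to $2^k$.
\end{proof}

\end{document}
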